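\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumitem,framed}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{Assumption}[1]
 {\begin{framed}\noindent\textbf{Assumption (#1).}}{\end{framed}}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathscr E}
\newcommand{\Ri}{\mathscr R}
\newcommand{\Fi}{\mathscr D}
\newcommand{\Wc}{\mathscr W}
\newcommand{\rD}{\mathrm D}
\newcommand{\rF}{\mathrm F}
\newcommand{\rG}{\mathrm G}
\newcommand{\Mp}{\mathcal M^+}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ona}{\overline\nabla}
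\newcommand{\odiv}{\mathop{\overline{\mathrm{div}}}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title[Minimizing Movements for jump processes]{Minimizing Movements for jump processes\\ by comparison with the flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peletier, Rossi, Savar\'e, and Tse proved that the Minimizing-Movement scheme of a generalized gradient structure for jump processes converges to solutions of the Energy-Dissipation balance. We give a short, self-contained proof of their theorem in its full generality. Each incremental minimizer is compared with an exact solution, and exact solutions are built from explicit Euler polygons. The proof needs no variational interpolants, slopes, or nonlinear semigroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many dissipative evolution equations are generated by an energy and a dissipation potential. When the potential is quadratic and induces a distance, the Minimizing-Movement scheme \cite{DG93,JKO98,AGS08} provides a general way of approximating their solutions. Reversible Markov jump processes have gradient structures of this kind \cite{Maa11,Mie13,CHLZ12,Erb14}. Their large deviations, however, lead to a potential that is not homogeneous \cite{MPR14}, and to which the metric theory does not apply.

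Peletier, Rossi, Savar\'e, and Tse \cite{PRST22} developed a theory that covers both situations. Their main existence theorem states that Minimizing Movements still converge if the squared distance is replaced by a dynamical transport cost. The purpose of this paper is to prove that theorem by a more direct argument.

\subsection{Gradient structures for jump processes}

Let $\kappa$ be a bounded jump kernel on a space $V$, reversible with respect to a measure $\pi$. The density $u_t$ of the evolving measure $\rho_t=u_t\pi$ formally solves
\begin{equation}\label{eq:F}
\begin{gathered}
\partial_tu_t(x)=\int_V\rF\bigl(u_t(x),u_t(y)\bigr)\,\kappa(x,\dd y),\\
\rF(a,b):=\alpha(a,b)\,(\Psi^*)'\bigl(\phi'(b)-\phi'(a)\bigr).
\end{gathered}
\end{equation}
Here $\phi$ is the density of the energy $\En$, while $\alpha$ and $\Psi^*$ determine the dissipation potential $\Ri$ and the Fisher information $\Fi$. For instance, $\phi(r)=r\log r-r+1$, $\alpha(a,b)=\sqrt{ab}$, and $\Psi^*(\xi)=4(\cosh(\xi/2)-1)$ give $\rF(a,b)=b-a$, and \eqref{eq:F} is the Forward Kolmogorov equation.

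In general $\rF$ is singular where the density vanishes. Solutions are therefore defined as pairs $(\rho,\bj)$ that satisfy a continuity equation and the \emph{Energy-Dissipation balance}
\begin{equation}\label{eq:EDB}
\En(\rho_t)+\int_s^t\bigl(\Ri(\rho_r,\bj_r)+\Fi(\rho_r)\bigr)\,\dd r=\En(\rho_s)
\qquad\text{for all }0\le s\le t\le T.
\end{equation}
Let $\Wc(\tau,\mu,\nu)$ be the least action $\int_0^\tau\Ri\,\dd t$ needed to move from $\mu$ to $\nu$. In the scheme, $\rho^n$ minimizes $\Wc(\tau,\rho^{n-1},\cdot)+\En$. The result in question is \cite[Theorem~7.4]{PRST22}, which is Theorem~\ref{thm:main} below: \emph{if $\Fi$ is lower semicontinuous, then the scheme has limit curves as $\tau\downarrow0$, and all of them satisfy \eqref{eq:EDB}.} References to \cite{PRST22} follow the numbering of the arXiv version.

\subsection{The three difficulties}

\subsubsection{Recovering the Fisher information}
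Testing the minimality of $\rho^n$ with $\rho^{n-1}$ gives a discrete energy inequality in which $\Fi$ is missing. In \cite{PRST22} the missing term is recovered through a Moreau--Yosida approximation, De Giorgi's variational interpolant, and a relaxed slope, which is then shown to dominate $\Fi$.

We test instead with $\hat\rho_\tau$, where $(\hat\rho,\hat\bj)$ is an exact solution starting from $\rho^{n-1}$. This gives at once
\begin{equation}\label{eq:idea}
\Wc(\tau,\rho^{n-1},\rho^n)+\En(\rho^n)
\le\int_0^\tau\Ri(\hat\rho_t,\hat\bj_t)\,\dd t+\En(\hat\rho_\tau)
=\En(\rho^{n-1})-\int_0^\tau\Fi(\hat\rho_t)\,\dd t.
\end{equation}
The curve $\hat\rho$ stays close to $\rho^{n-1}$, so it only remains to sum over $n$ and use lower semicontinuity.

\subsubsection{Producing the competitor}
Exact solutions are needed in \cite{PRST22} as well, for the bound on the slope. There they come from a generation theorem for dissipative operators in $L^1$. We use an explicit Euler scheme in which edges with nearly equal densities carry no flux. This scheme obeys the maximum principle for an elementary reason, and it satisfies \eqref{eq:EDB} up to a small error because $\rF$ is continuous. One closure result (Proposition~\ref{prop:closure}) then handles the limit both in the Euler scheme and in the Minimizing-Movement scheme.

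\subsubsection{Compactness}
Curves of bounded action have to be equi-integrable. In \cite[Appendix~B]{PRST22} this rests on a recursively constructed superlinear entropy adapted to $\Psi^*$ and $\alpha$. We test with the explicit function $\min\{1,L^{-1}\log(1+u)\}$ and let $L\to\infty$ (Proposition~\ref{prop:compact}).

\subsection{Comments}

\emph{What is taken from the original proof.}
The setting and the statements are those of \cite{PRST22}. The competitor in \eqref{eq:idea} appears in \cite[Proposition~7.10]{PRST22}, where it is used in the limit $\tau\downarrow0$ to estimate the slope. Our observation is that at positive $\tau$ it makes the slope unnecessary. Three auxiliary arguments also follow that paper: the conservation of absolute continuity (Lemma~4.10 and Theorem~4.13 there), the truncation in the chain rule (Theorem~4.16), and the truncation of initial data (Theorem~5.10). The logarithmic scale of our cut-off is already present in its Appendix~B. We prove everything that we use, apart from standard measure theory and the two facts in Section~\ref{s:prelim}.

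\medskip
\emph{Other related work.}
In metric spaces, Flei\ss ner \cite{Fle19} derives the energy inequality from an assumed lower bound on the gain in a single step, and \eqref{eq:idea} is a bound of that type. The flow interchange technique \cite{MMS09} also takes competitors from a flow, although it moves the new minimizer along an auxiliary one. The use of Euler polygons and compactness goes back to Peano, and our passage to the limit is in the spirit of \cite{SS04}. Since \cite{PRST22}, abstract action costs have been studied in \cite{RS23}, variational interpolants in \cite{MR24}, and singular kernels in \cite{HRT25}. We are not aware of another proof of Theorem~\ref{thm:main}.

\medskip
\emph{Scope.}
Our argument also gives the existence, stability, and uniqueness results of \cite[Theorems~5.9 and~5.10]{PRST22}; see Theorem~\ref{thm:exist} and Appendix~\ref{s:app}. The intermediate theorem for abstract costs \cite[Theorem~7.7]{PRST22} and the $L^1$ estimates of \cite[Section~6]{PRST22} are bypassed, and we do not reprove them.

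\subsection{Notation}
The main symbols are listed below.
\begin{center}\small
\begin{tabular}{lll}
$E=V\times V$ & set of edges & Section~\ref{s:setting}\\
$\vartheta$, $\sigma=\frac12\vartheta$, $\mm=\dd t\otimes\sigma$ & reference measures on $E$ and $[0,T]\times E$ & Section~\ref{s:setting}\\
$f^-(x,y)=f(x)$, $f^+(x,y)=f(y)$ & values at the two ends of an edge &\\
$\ona f=f^+-f^-$, $\odiv$ & graph gradient and divergence & \eqref{eq:div}\\
$\Upsilon$, $\rD_\phi$ & integrands of $\Ri$ and $\Fi$ & \eqref{eq:Ups}, \eqref{eq:Fisher}\\
$L^1_+$, $\|\cdot\|_1$ & positive cone and norm of $L^1(V,\pi)$ &
\end{tabular}
\end{center}

\section{Preliminary facts}\label{s:prelim}

We write $\Mp(V)$ for the finite nonnegative measures on $V$. A sequence $\rho^k$ converges \emph{setwise} to $\rho$ if $\rho^k(B)\to\rho(B)$ for every measurable $B$. Weak convergence $u^k\weakto u$ in $L^1(V,\pi)$ implies setwise convergence of $u^k\pi$ to $u\pi$. For a finite measure $\gamma$ we use the following classical facts.
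\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A bounded sequence $(f_k)$ in $L^1(\gamma)$ has a weakly convergent subsequence if it is equi-integrable, that is, if $\sup_k\int_B|f_k|\,\dd\gamma\to0$ as $\gamma(B)\to0$. This is the Dunford--Pettis theorem \cite[\S4.7]{Bog07}.
\item\label{F2} If $g:\R^d\to[0,\infty]$ is lower semicontinuous, then so is $f\mapsto\int g(f)\,\dd\gamma$ on $L^1(\gamma;\R^d)$, by Fatou's lemma. If $g$ is also convex, this functional is weakly lower semicontinuous, by Mazur's lemma.
\end{enumerate}

\section{Jump processes and their gradient structures}\label{s:setting}

\subsection{The assumptions}
The following three assumptions are those of \cite[Section~3.1]{PRST22}. They are in force throughout.

\begin{Assumption}{$V\pi\kappa$}
$V$ is a standard Borel space and $\pi\in\Mp(V)$. The measurable kernel $\kappa(x,\cdot)\in\Mp(V)$ satisfies $K:=\sup_x\kappa(x,V)<\infty$, and the measure $\vartheta(\dd x\,\dd y):=\pi(\dd x)\kappa(x,\dd y)$ on $E:=V\times V$ is symmetric.
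\end{Assumption}

We put $\sigma:=\frac12\vartheta$ and $\mm:=\dd t\otimes\sigma$. By symmetry,
\begin{equation}\label{eq:marg}
\iint_E(f^-+f^+)\,\dd\sigma\le K\|f\|_1\qquad\text{for }f\in L^1_+.
\end{equation}

\begin{Assumption}{$\En\phi$}
The function $\phi\in C([0,\infty))\cap C^1((0,\infty))$ is convex and superlinear, with $\min\phi=0$. The energy is $\En(\rho):=\int_V\phi(u)\,\dd\pi$ if $\rho=u\pi$, and $\En(\rho):=+\infty$ if $\rho\not\ll\pi$.
\end{Assumption}

\begin{Assumption}{$\Ri^*\Psi\alpha$}
The function $\Psi^*:\R\to[0,\infty)$ is convex, differentiable, even, and superlinear, with $\Psi^*(0)=0$. The function $\alpha:[0,\infty)^2\to[0,\infty)$ is continuous, concave, symmetric, and not identically zero. Its recession function $\alpha^\infty(a,b):=\lim_{s\to\infty}\alpha(sa,sb)/s$ vanishes when $ab=0$.
\end{Assumption}

It follows that $\Psi^*$ is of class $C^1$ and that its Legendre transform $\Psi$ is finite and continuous.

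\begin{lemma}\label{l:alpha}
The function $\alpha$ is positive on $(0,\infty)^2$. For every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq:alpha}
\alpha(a,b)\le\eps a+C_\eps(1+b)\qquad\text{for all }a,b\ge0.
\end{equation}
In particular $\alpha(a,b)\le C(1+a+b)$ for some constant $C$.
\end{lemma}

\begin{proof}
Being concave and nonnegative, $\alpha$ is nondecreasing in each variable, and an interior zero would force $\alpha\equiv0$. Since $\alpha^\infty(1,0)=0$, there is $R>0$ with $\alpha(R,0)<\eps R$. By continuity, $\alpha(R,\delta)\le\eps R$ for some $\delta>0$. With $s:=\max\{1,a/R,b/\delta\}$, concavity and monotonicity give
\[
\alpha(a,b)\le s\,\alpha(a/s,b/s)\le s\,\alpha(R,\delta)\le\eps R\,(1+a/R+b/\delta).\qedhere
\]
\end{proof}

\subsection{The dissipation potential and the cost}
For $\rho\in\Mp(V)$ let $\vartheta^-_\rho:=\rho(\dd x)\kappa(x,\dd y)$ and $\vartheta^+_\rho:=\rho(\dd y)\kappa(y,\dd x)$. Write $\vartheta^\pm_\rho=p_\pm\vartheta+q_\pm\varsigma$ with a nonnegative measure $\varsigma\perp\vartheta$, and set
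\[
\nu_\rho:=\alpha(p_-,p_+)\,\vartheta+\alpha^\infty(q_-,q_+)\,\varsigma .
\]
For a finite signed measure $\bj$ on $E$, the dissipation potential is
\[
\Ri(\rho,\bj):=\frac12\iint_E\Psi\Bigl(2\frac{\dd\bj}{\dd\nu_\rho}\Bigr)\,\dd\nu_\rho
\quad\text{if }\bj\ll\nu_\rho,\qquad \Ri(\rho,\bj):=+\infty\quad\text{otherwise}.
\]
If $\rho=u\pi$, then $\nu_\rho=\alpha(u^-,u^+)\vartheta$. If moreover $\bj=w\sigma$, then
\begin{equation}\label{eq:Ups}
\Ri(\rho,\bj)=\iint_E\Upsilon(u^-,u^+,w)\,\dd\sigma,\qquad
\Upsilon(a,b,w):=\sup_{\xi\in\R}\bigl\{\xi w-\alpha(a,b)\Psi^*(\xi)\bigr\}.
\end{equation}
Indeed, $\Upsilon=\alpha\Psi(w/\alpha)$ where $\alpha>0$; where $\alpha=0$ it equals $0$ for $w=0$ and $+\infty$ otherwise. The supremum formula shows that $\Upsilon$ is nonnegative, convex, and lower semicontinuous, and that
\begin{equation}\label{eq:Fenchel}
|\xi w|\le\Upsilon(a,b,w)+\alpha(a,b)\Psi^*(\xi).
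\end{equation}

\begin{definition}[Continuity equation and cost]
The class $\mathcal{CE}(0,T)$ consists of the maps $\rho:[0,T]\to\Mp(V)$, paired with measurable families $(\bj_t)$ of signed measures on $E$, such that $\int_0^T|\bj_t|(E)\,\dd t<\infty$ and
\begin{equation}\label{eq:CE}
\int_V\varphi\,\dd\rho_t-\int_V\varphi\,\dd\rho_s=\int_s^t\!\!\iint_E\ona\varphi\,\dd\bj_r\,\dd r
\end{equation}
for all bounded Borel $\varphi$ and all $s\le t$. The \emph{action} of such a pair is $\int_0^T\Ri(\rho_t,\bj_t)\,\dd t$. The \emph{cost} $\Wc(h,\mu,\nu)$ is the infimum of the action over the pairs in $\mathcal{CE}(0,h)$ with $\rho_0=\mu$ and $\rho_h=\nu$.
\end{definition}

\section{Curves of finite action}

This section has three aims:
\begin{enumerate}[label=(\alph*)]
\item to pass from measures to densities (Lemma~\ref{l:ac});
\item to record the chain rule for Lipschitz entropies (Lemma~\ref{l:chain});
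\item to show that bounded action implies compactness (Proposition~\ref{prop:compact}).
\end{enumerate}

\subsection{Reduction to densities}

\begin{lemma}\label{l:ac}
Let $(\rho,\bj)\in\mathcal{CE}(0,T)$ have finite action, with $\rho_0\ll\pi$. Then $\rho_t\ll\pi$ for every $t$, and there is $w\in L^1(\mm)$ such that $\bj_t=w_t\sigma$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:CE}, every $\rho_t$ is bounded above by the finite measure
\[
\gamma(B):=\rho_0(B)+\int_0^T\bigl(|\bj_r|(B\times V)+|\bj_r|(V\times B)\bigr)\,\dd r .
\]
Choose a $\pi$-null set $P$ outside which $\gamma$ is absolutely continuous with respect to $\pi$. Since $\vartheta(V\times P)=\vartheta(P\times V)=0$, we have $\kappa(\cdot,P)=0$ $\pi$-a.e., hence $\rho_t$-a.e.\ on $P^c$. Thus $\vartheta$ and $\vartheta^-_{\rho_t}$ vanish on $P^c\times P$, and $\vartheta$ and $\vartheta^+_{\rho_t}$ vanish on $P\times P^c$. As $\alpha^\infty(0,\cdot)=\alpha^\infty(\cdot,0)=0$, the measure $\nu_{\rho_t}$ vanishes on both sets. So does $|\bj_t|$ for a.e.\ $t$, because the action is finite.

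Taking $\varphi=\mathbf 1_P$ in \eqref{eq:CE} now gives $\rho_t(P)=\rho_0(P)=0$, so $\rho_t\ll\pi$. Consequently $\bj_t\ll\nu_{\rho_t}\ll\sigma$ for a.e.\ $t$, and we take for $w$ the density of $\dd t\,\bj_t$ with respect to $\mm$.
\end{proof}

For $w\in L^1(\sigma)$ define $\odiv w(x):=\frac12\int_V\bigl(w(x,y)-w(y,x)\bigr)\kappa(x,\dd y)$. By the symmetry of $\vartheta$, for bounded Borel $\varphi$,
\begin{equation}\label{eq:div}
\|\odiv w\|_1\le2\|w\|_{L^1(\sigma)},\qquad
-\int_V\varphi\,\odiv w\,\dd\pi=\iint_E\ona\varphi\;w\,\dd\sigma .
\end{equation}
From now on a \emph{curve} is a pair $(u,w)$ such that $w\in L^1(\mm)$ and
\begin{equation}\label{eq:curve}
u_t=u_0-\int_0^t\odiv w_r\,\dd r\in L^1_+\qquad\text{for all }t\in[0,T].
\end{equation}
Equivalently, $(u\pi,w\sigma)\in\mathcal{CE}(0,T)$. Curves conserve the mass $\|u_t\|_1$, and they can be translated in time and concatenated. We write $\En(u)$ and $\Ri(u,w)$ for $\En(u\pi)$ and $\Ri(u\pi,w\sigma)$.

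\begin{lemma}[Chain rule]\label{l:chain}
If $\beta\in C^1([0,\infty))$ has bounded derivative, then along every curve
\[
\int_V\beta(u_t)\,\dd\pi-\int_V\beta(u_s)\,\dd\pi=\int_s^t\!\!\iint_E\ona\beta'(u_r)\,w_r\,\dd\sigma\,\dd r .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, \eqref{eq:curve} defines a version of $u$ that is absolutely continuous in time for $\pi$-a.e.\ $x$. Apply the one-dimensional chain rule, integrate in $x$, and use \eqref{eq:div} with $\varphi=\beta'(u_r)$.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{prop:compact}
Fix $A>0$, and consider the curves on $[0,T]$ whose initial energy and action are both at most $A$.
\begin{enumerate}
\item They satisfy $\|u_t-u_s\|_1\le\omega(|t-s|)$, where $\omega$ is nondecreasing, independent of $T$, and $\omega(h)\to0$ as $h\downarrow0$.
\item Every sequence $(u^k,w^k)$ of such curves has a subsequence along which $w^k\weakto w$ in $L^1(\mm)$ and $u^k_t\weakto u_t$ for every $t$. The limit $(u,w)$ is a curve, and
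\[
\int_0^t\Ri(u_r,w_r)\,\dd r\le\liminf_{k\to\infty}\int_0^t\Ri(u^k_r,w^k_r)\,\dd r\qquad\text{for every }t.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Since $\phi$ is superlinear, the mass of these curves is at most some $M=M(A)$. For $\ell>0$ put $c_\ell:=\Psi^*(\ell)/\ell$. By \eqref{eq:Fenchel} with $\xi=\ell$, every measurable $\zeta:[0,T]\times E\to[0,1]$ satisfies
\begin{equation}\label{eq:flux}
\int\zeta|w|\,\dd\mm\le\frac A\ell+c_\ell\int\zeta\,\alpha(u^-,u^+)\,\dd\mm .
\end{equation}
We apply this inequality three times.

\smallskip
\emph{Step 1: Equicontinuity.}
By Lemma~\ref{l:alpha} and \eqref{eq:marg},
$\iint_E\alpha(u_t^-,u_t^+)\,\dd\sigma\le M':=C(\sigma(E)+KM)$.
The choice $\zeta=\mathbf 1_{[s,t]\times E}$ and \eqref{eq:div} give (1), with $\omega(h):=2\inf_\ell\,(A/\ell+c_\ell M'h)$. The same choice bounds $w$ in $L^1(\mm)$.

\smallskip
\emph{Step 2: Equi-integrability of the densities.}
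For $L>0$ define $\beta_L$ by
\[
\beta_L(0)=0,\qquad\beta_L'(r)=\min\{1,L^{-1}\log(1+r)\}.
\]
Then
\[
(r-e^L)_+\le\beta_L(r)\le\delta_L\,(1+\phi(r))\qquad\text{with }\delta_L\to0\text{ as }L\to\infty,
\]
because $\beta_L(r)\le r$, $\beta_L\to0$ locally uniformly, and $\phi$ is superlinear. For $a\ge b$ we have
\[
0\le\beta_L'(a)-\beta_L'(b)\le\min\Bigl\{1,\frac{a}{L(1+b)}\Bigr\}.
\]
Multiplying by \eqref{eq:alpha} and using the symmetry of $\alpha$, we obtain for all $a,b\ge0$
\[
|\beta_L'(a)-\beta_L'(b)|\,\alpha(a,b)\le\eta_L(a+b),\qquad
\eta_L:=\inf_{\eps>0}\Bigl(\eps+\frac{C_\eps}L\Bigr)\to0\quad\text{as }L\to\infty.
\]
Lemma~\ref{l:chain} and \eqref{eq:flux} with $\zeta=|\ona\beta_L'(u)|$ now yield
\[
\int_V(u_t-e^L)_+\,\dd\pi\le\delta_L(\pi(V)+A)+\frac A\ell+c_\ell\,\eta_L\,TKM .
\]
Let $\theta_L$ be the supremum of the left-hand side over all times and all curves under consideration. Letting first $L\to\infty$ and then $\ell\to\infty$, we find that $\theta_L\to0$. In particular the densities are equi-integrable.

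\smallskip
\emph{Step 3: Equi-integrability of the fluxes.}
Take $\zeta=\mathbf 1_B$. Since $u\le e^L+(u-e^L)_+$, Lemma~\ref{l:alpha} and \eqref{eq:marg} give
\[
\int_B|w|\,\dd\mm\le\frac A\ell+c_\ell\,C\bigl(TK\theta_L+(1+2e^L)\,\mm(B)\bigr).
\]
This is uniformly small if we choose $\ell$ large, then $L$ large, and then $\mm(B)$ small.

\smallskip
\emph{Step 4: The limit.}
By \ref{F1}, $(u_0^k,w^k)$ converges weakly along a subsequence. Formula \eqref{eq:curve} makes $u_t\in L^1(\pi)$ and $(u^-,u^+,w)\in L^1(\mm;\R^3)$ bounded linear functions of $(u_0,w)$. Hence these converge weakly too, and the limit is a curve. The inequality for the action is \ref{F2} with $g=\Upsilon$.
\end{proof}

\section{The Fisher information and the existence of solutions}

We now define solutions, show that limits of approximate solutions are solutions, and construct approximate solutions explicitly.

\subsection{The Fisher information and the Energy-Dissipation balance}
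Set $\phi'(0):=\lim_{r\downarrow0}\phi'(r)\in[-\infty,\infty)$ and $\Psi^*(\pm\infty):=+\infty$. For $a,b\ge0$ let
\[
\rD_\phi^+(a,b):=
\begin{cases}
0&\text{if }a=b,\\
\alpha(a,b)\,\Psi^*\bigl(\phi'(b)-\phi'(a)\bigr)&\text{if }a\ne b\text{ and }\alpha(a,b)>0,\\
+\infty&\text{otherwise}.
\end{cases}
\]
Let $\rD_\phi$ be the lower semicontinuous envelope of $\rD_\phi^+$. On $(0,\infty)^2$ the function $\rD^+_\phi$ is continuous, and so it coincides there with $\rD_\phi$. The \emph{Fisher information} of $\rho=u\pi$ is
\begin{equation}\label{eq:Fisher}
\Fi(\rho)=\Fi(u):=\iint_E\rD_\phi(u^-,u^+)\,\dd\sigma .
\end{equation}

\begin{Assumption}{$\Fi$}
If $u^k\weakto u$ in $L^1_+$ and $\sup_k\En(u^k)<\infty$, then $\Fi(u)\le\liminf_k\Fi(u^k)$.
\end{Assumption}

The hypothesis in \cite[Theorem~7.4]{PRST22} is that $\Fi$ is sequentially lower semicontinuous on $\{\En<\infty\}$ for setwise convergence. This implies Assumption~($\Fi$), since $\En(u)<\infty$ by \ref{F2}. The assumption holds, for example, if $\rD_\phi$ is convex or $\pi$ is purely atomic.

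\begin{definition}[Solutions]
A map $\rho:[0,T]\to\Mp(V)$ is a \emph{solution} if $\En(\rho_0)<\infty$ and there is a flux $\bj$ such that $(\rho,\bj)\in\mathcal{CE}(0,T)$ and the Energy-Dissipation balance \eqref{eq:EDB} holds.
\end{definition}

By Lemma~\ref{l:ac}, a solution and its flux form a curve $(u,w)$, which we also call a solution. One half of \eqref{eq:EDB} is always true.

\begin{lemma}[Chain-rule estimate]\label{l:lower}
Along every curve, and for all $s\le t$,
\[
\En(u_s)\le\En(u_t)+\int_s^t\bigl(\Ri(u_r,w_r)+\Fi(u_r)\bigr)\,\dd r .
\]
\end{lemma}

\begin{proof}
Choose $r_0$ with $\phi(r_0)=0$, and define $\phi_n$ by $\phi_n(r_0)=0$ and $\phi_n'=\max\{-n,\min\{\phi',n\}\}$. Then $0\le\phi_n\uparrow\phi$. The function $\alpha(a,b)\Psi^*(\phi_n'(b)-\phi_n'(a))$ is continuous on $[0,\infty)^2$ and lies below $\rD_\phi^+$, hence below $\rD_\phi$. By \eqref{eq:Fenchel},
\[
|\ona\phi_n'(u)\,w|\le\Upsilon(u^-,u^+,w)+\rD_\phi(u^-,u^+).
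\]
Lemma~\ref{l:chain} gives the claim with $\int_V\phi_n(\cdot)\,\dd\pi$ in place of $\En$. We conclude by monotone convergence.
\end{proof}

\subsection{Limits of approximate solutions}
In the next result the action and the Fisher information may be evaluated along two different, nearby paths. This is what \eqref{eq:idea} requires.

\begin{prop}[Closure]\label{prop:closure}
Assume $(\Fi)$. Let $(u^k,w^k)$ be curves on $[0,T]$, and let $v^k:[0,T]\to L^1_+$ be Borel maps such that
\[
v_0^k=u_0^k\weakto u^\circ,\qquad\sup_{k,t}\En(v^k_t)<\infty,\qquad\|v^k_t-u^k_t\|_1\to0\quad\text{for every }t.
\]
Suppose that
\begin{equation}\label{eq:approx}
\limsup_{k\to\infty}\Bigl[\En(v^k_T)+\int_0^T\bigl(\Ri(u^k_t,w^k_t)+\Fi(v^k_t)\bigr)\,\dd t\Bigr]\le\En(u^\circ).
\end{equation}
Then a subsequence of $(u^k,w^k)$ converges, as in Proposition~\ref{prop:compact}(2), to a solution starting from $u^\circ$.
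\end{prop}

\begin{proof}
By \ref{F2}, $\En(u^\circ)<\infty$, so the actions are eventually bounded and Proposition~\ref{prop:compact} provides a limit curve $(u,w)$. For every $t$ we also have $v^k_t\weakto u_t$, and therefore
\[
\En(u_t)\le\liminf_k\En(v^k_t)<\infty,\qquad\Fi(u_t)\le\liminf_k\Fi(v^k_t).
\]
Put $\mathscr L(s,t):=\En(u_t)-\En(u_s)+\int_s^t(\Ri(u_r,w_r)+\Fi(u_r))\,\dd r$. By \eqref{eq:approx}, the lower semicontinuity of the action, and Fatou's lemma,
\[
\mathscr L(0,s)+\mathscr L(s,t)+\mathscr L(t,T)=\mathscr L(0,T)\le0 .
\]
Each term on the left is nonnegative by Lemma~\ref{l:lower}. Hence $\mathscr L(s,t)=0$.
\end{proof}

\subsection{Existence via Euler polygons}

\begin{theorem}[Existence]\label{thm:exist}
Assume $(\Fi)$. For every $T>0$ and every $u^\circ\in L^1_+$ of finite energy there is a solution on $[0,T]$ starting from $u^\circ$.
\end{theorem}

\begin{proof}
Fix $k\ge2$, and let $J:=[1/k,k]$ and $u_0:=\max\{1/k,\min\{u^\circ,k\}\}$. We work with a Borel version of $u_0$ that takes all its values in $J$.

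\smallskip
\emph{Step 1: A polygon with values in $J$.}
The map $\rF$ of \eqref{eq:F} is continuous and skew-symmetric on $J^2$, and $\rF(a,b)\ge0$ for $b\ge a$. Let $S:=\max_{J^2}|\rF|$. Given $\delta>0$, choose $h>0$ with $hKS\le\delta$, and put
\[
\rF_\delta(a,b):=\rF(a,b)\,\mathbf 1_{\{|a-b|>\delta\}}.
\]
Suppose that $U:=u_{nh}$ has been defined and takes values in $J$. For $t\in(nh,(n+1)h]$ set
\[
w_t:=-\rF_\delta(U^-,U^+),\qquad
u_t(x):=U(x)+(t-nh)\int_V\rF_\delta\bigl(U(x),U(y)\bigr)\,\kappa(x,\dd y).
\]
Then $\partial_tu_t=-\odiv w_t$ and $|u_t-U|\le\delta$. If $U(x)\le k-\delta$, it follows that $u_t(x)\le k$. If $U(x)>k-\delta$, no value of $U$ exceeds $U(x)+\delta$. The integrand is then nonpositive, and again $u_t(x)\le k$. In the same way $u_t\ge1/k$. By induction we obtain a curve $(u,w)$ on $[0,T]$ with values in $J$.

\smallskip
\emph{Step 2: The polygon is an approximate solution.}
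The function
\[
\rG(a,b,z):=\Upsilon(a,b,z)+\rD_\phi(a,b)+\bigl(\phi'(b)-\phi'(a)\bigr)z
\]
is uniformly continuous on $Q:=J^2\times[-S,S]$. By the equality case of Fenchel's inequality, it vanishes whenever $z=-\rF(a,b)$.

Every point $(u_t^-,u_t^+,w_t)\in Q$ is within $2\delta$ of such a zero in the maximum norm. Indeed, we may take $(U^-,U^+,w_t)$ if $|U^+-U^-|>\delta$, and $(U^-,U^-,0)$ otherwise. We apply Lemma~\ref{l:chain} to a $C^1$ extension of $\phi|_J$ with bounded derivative. For $\delta$ small enough this gives, for all $t\in[0,T]$,
\begin{equation}\label{eq:Euler}
\En(u_t)-\En(u_0)+\int_0^t\bigl(\Ri(u_r,w_r)+\Fi(u_r)\bigr)\,\dd r
=\int_0^t\!\!\iint_E\rG(u_r^-,u_r^+,w_r)\,\dd\sigma\,\dd r\le\frac1k .
\end{equation}

\smallskip
\emph{Step 3: The limit $k\to\infty$.}
Call the resulting curve $(u^k,w^k)$. Since $u_0^k$ lies between $u^\circ$ and $1$, we have $\phi(u^k_0)\le\max\{\phi(u^\circ),\phi(1)\}$. By dominated convergence, $u_0^k\to u^\circ$ in $L^1$ and $\En(u_0^k)\to\En(u^\circ)$. In view of \eqref{eq:Euler}, Proposition~\ref{prop:closure} applies with $v^k=u^k$.
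\end{proof}

\section{Convergence of Minimizing Movements}

\subsection{The scheme and the main result}
Fix $T>0$ and $\rho^\circ=u^\circ\pi$ with $\En(\rho^\circ)<\infty$. Consider a partition $0=t^0<\dots<t^{N-1}<T\le t^N$, with fineness $\tau:=\max_n(t^n-t^{n-1})$. A \emph{discrete solution} is a sequence such that $\rho^0=\rho^\circ$ and
\begin{equation}\label{eq:MM}
\rho^n\in\argmin_{\mu\in\Mp(V)}\bigl\{\Wc(t^n-t^{n-1},\rho^{n-1},\mu)+\En(\mu)\bigr\},\qquad n=1,\dots,N.
\end{equation}
Its interpolant is defined by $\overline\rho_0:=\rho^\circ$ and $\overline\rho_t:=\rho^n$ for $t\in(t^{n-1},t^n]$.

\begin{definition}
A map $\rho:[0,T]\to\Mp(V)$ is a \emph{Generalized Minimizing Movement} from $\rho^\circ$ if there are discrete solutions, on partitions of fineness $\tau_k\to0$, whose interpolants satisfy $\overline\rho^{\,k}_t\to\rho_t$ setwise for every $t\in[0,T]$.
\end{definition}

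\begin{theorem}\label{thm:main}
Assume $(V\pi\kappa)$, $(\En\phi)$, $(\Ri^*\Psi\alpha)$, and $(\Fi)$, and let $\En(\rho^\circ)<\infty$. Then every partition admits a discrete solution. For any sequence of discrete solutions with $\tau_k\to0$, a subsequence of the interpolants converges setwise, at every $t\in[0,T]$, to a solution starting from $\rho^\circ$.

In particular, Generalized Minimizing Movements from $\rho^\circ$ exist, and each of them satisfies the Energy-Dissipation balance \eqref{eq:EDB}.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: The incremental problem.}
Let $h>0$ and $\En(U)<\infty$. By Lemma~\ref{l:ac}, $\Wc(h,U\pi,\mu)$ is the infimum of the action over the curves $(u,w)$ with $u_0=U$ and $u_h\pi=\mu$. If it is finite, it is attained, by Proposition~\ref{prop:compact}.

The functional $\int_0^h\Ri(u_t,w_t)\,\dd t+\En(u_h)$ equals $\En(U)$ on the constant curve. By Proposition~\ref{prop:compact} and \ref{F2}, it has a minimizer among the curves starting from $U$. The end point of this minimizer minimizes $\Wc(h,U\pi,\cdot)+\En$, and the minimum is finite. Hence discrete solutions exist, and each of them has the form $\rho^n=U^n\pi$ with $\En(U^n)<\infty$.

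\smallskip
\emph{Step 2: Comparison with the flow.}
Fix a discrete solution. Let $(u,w)$ be the curve that joins $U^{n-1}$ to $U^n$ with least action on each interval $I_n:=[t^{n-1},t^n]$. By Theorem~\ref{thm:exist}, there is a solution $(\hat u^n,\hat w^n)$ on $I_n$ starting from $U^{n-1}$. Using its end point as a competitor in \eqref{eq:MM}, and then \eqref{eq:EDB}, we obtain
\begin{equation}\label{eq:step}
\begin{aligned}
\int_{I_n}\Ri(u_t,w_t)\,\dd t+\En(U^n)
&\le\int_{I_n}\Ri(\hat u^n_t,\hat w^n_t)\,\dd t+\En(\hat u^n_{t^n})\\
&=\En(U^{n-1})-\int_{I_n}\Fi(\hat u^n_t)\,\dd t .
\end{aligned}
\end{equation}
Define $v_t:=\hat u^n_t$ for $t\in[t^{n-1},t^n)\cap[0,T)$, and $v_T:=U^N$. Summing \eqref{eq:step} over $n$ and dropping the nonnegative integrals over $[T,t^N]$ gives
\begin{equation}\label{eq:sum}
\En(v_T)+\int_0^T\bigl(\Ri(u_t,w_t)+\Fi(v_t)\bigr)\,\dd t\le\En(u^\circ).
\end{equation}

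By \eqref{eq:step} and \eqref{eq:EDB}, all the energies $\En(U^n)$ and $\En(v_t)$ are at most $\En(u^\circ)$. The same bound holds for the actions of $(u,w)$ and $(\hat u^n,\hat w^n)$ on $I_n$. On $I_n$ both curves start from $U^{n-1}$, so by Proposition~\ref{prop:compact}(1) they stay within $\omega(\tau)$ of it, where $\omega$ does not depend on the partition. Writing $\overline\rho_t=\overline u_t\pi$, we conclude that
\begin{equation}\label{eq:close}
\|v_t-u_t\|_1\le2\omega(\tau),\qquad\|\overline u_t-u_t\|_1\le2\omega(\tau)\qquad\text{for all }t\in[0,T].
\end{equation}

\smallskip
\emph{Step 3: The limit $\tau\to0$.}
Given discrete solutions with $\tau_k\to0$, construct $(u^k,w^k)$ and $v^k$ as in Step~2. By \eqref{eq:sum} and \eqref{eq:close}, Proposition~\ref{prop:closure} applies. Along a subsequence, $u^k_t$ therefore converges weakly at every time to a solution starting from $u^\circ$. By \eqref{eq:close}, so does $\overline u^{\,k}_t$, and this implies setwise convergence of the interpolants.

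If the whole sequence of interpolants converges to a Generalized Minimizing Movement, then that limit coincides with the solution just found. \qed

\appendix

\section{Stability and uniqueness}\label{s:app}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It records that the remaining assertions of \cite[Theorems~5.9 and~5.10]{PRST22} follow from the results above by the usual arguments. The uniqueness argument is due to Gigli \cite{Gig10}.

\begin{cor}[Stability]
Assume $(\Fi)$, and let $(u^k,w^k)$ be solutions with $\sup_k\En(u_0^k)<\infty$. Then a subsequence of $u^k\pi$ converges setwise at every time.

If $u^k_t\pi\to\rho_t$ setwise for every $t$ and $\En(u^k_0)\to\En(\rho_0)$, then $\rho$ is a solution, and the energies at each time, the actions, and the time integrals of $\Fi$ converge. If in addition $\phi$ is strictly convex, the convergence is uniform in time in total variation.
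\end{cor}

\begin{proof}
The first claim is Proposition~\ref{prop:compact}. Under the further hypotheses, Propositions~\ref{prop:compact} and~\ref{prop:closure}, with $v^k=u^k$, show that every subsequence has a further subsequence converging to a solution $(u,w)$ with $u\pi=\rho$. The three terms on the left of \eqref{eq:EDB}, written for $s=0$, are lower semicontinuous and their sum converges. Hence each of them converges. By \eqref{eq:EDB} the limits depend only on $\rho$, so they are limits along the whole sequence.

Finally, the nonnegative functions $\phi(u^k_t)+\phi(u_t)-2\phi\bigl(\frac12(u^k_t+u_t)\bigr)$ have integrals tending to zero, by \ref{F2}. If $\phi$ is strictly convex, this and the mass bound force $u^k_t\to u_t$ in measure. Equi-integrability gives convergence in $L^1$, which is uniform in $t$ by Proposition~\ref{prop:compact}(1).
\end{proof}

\begin{cor}[Uniqueness]
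If $\Fi$ is convex and $\phi$ is strictly convex, then two solutions with the same initial datum coincide.
\end{cor}

\begin{proof}
Let $(u,w)$ be the average of the two solutions $(u^1,w^1)$ and $(u^2,w^2)$. Lemma~\ref{l:lower}, the convexity of $\Ri$ and $\Fi$, and \eqref{eq:EDB} give
\[
\En(u_0)-\En(u_t)\le\int_0^t\bigl(\Ri(u_r,w_r)+\Fi(u_r)\bigr)\,\dd r
\le\En(u_0)-\tfrac12\En(u^1_t)-\tfrac12\En(u^2_t).
\]
Strict convexity of $\phi$ yields $u^1_t=u^2_t$.
\end{proof}

\end{document}
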